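\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\RCVF}{\mathrm{RCVF}}
\newcommand{\PCF}{p\mathrm{CF}}
\newcommand{\CODF}{\mathrm{CODF}}
\newcommand{\Sd}[1]{S^{\mathrm{def}}_{#1}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}

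\title{A direct proof that definable types are uniformly definable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C64, Secondary 12L12, 12J25}
\keywords{Definable types, pro-definability, o-minimality, valued fields}

\begin{document}

\begin{abstract}
P. Cubides Kovacsics and J. Ye proved that definable types are uniformly definable, and therefore form pro-definable sets, in o-minimal theories, Presburger arithmetic, closed ordered differential fields, and algebraically, real and $p$-adically closed valued fields. We give a short proof of their theorem which uses neither pairs of models nor the Marker--Steinhorn theorem and its analogues. The o-minimal and differential cases follow from a dimension count on a Cartesian power of a boundary. The three kinds of valued fields are treated together by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

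The stable completion of a variety, constructed by E. Hrushovski and F. Loeser \cite{HL} as a counterpart of the Berkovich analytification, is a space of definable types. It is pro-definable, and so it can be handled almost like a definable set. P. Cubides Kovacsics and J. Ye \cite{CY} showed that in many classical theories the space of \emph{all} definable types has this property. We give a simpler proof of their theorem.

\begin{theorem*}[Theorem \ref{thm:main} below]
Suppose that $T$ is
\begin{enumerate}
\item a complete o-minimal theory,
\item Presburger arithmetic,
\item the theory $\PCF_d$ of a finite extension of $\Q_p$,
\item the theory $\RCVF$ of real closed valued fields,
\item a completion of the theory $\ACVF$ of algebraically closed valued fields, or
\item the theory $\CODF$ of closed ordered differential fields.
\end{enumerate}
Then $T$ has uniform definability of types. Consequently its spaces of definable types are pro-definable, in $\cL^\eq$ and in every reduct of $\cL^\eq$ in which $T$ eliminates imaginaries.
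\end{theorem*}

The proof in \cite{CY} shows that stably embedded pairs of models form an elementary class, and concludes by compactness. This calls for a characterization of such pairs in each theory. For valued fields, \cite{CY} uses theorems of F. Delon \cite{De} and of Cubides Kovacsics and Delon \cite{CD}, and proves two further characterizations. For $\CODF$ it uses a theorem of Q. Brouette \cite{Br}. For o-minimal theories it uses the theorem of D. Marker and C. Steinhorn \cite{MS}.

Short proofs of the Marker--Steinhorn theorem are known under extra hypotheses: see M. Tressl \cite{Tr} for fields, E. Walsberg \cite{Wa} for groups, and A. Chernikov and P. Simon \cite{CS} for Dedekind complete orders. The simplest general proof we know is that of P. And\'ujar Guerrero \cite{AG}, which also repairs a gap in \cite{MS} and \cite{Pi1}. It is a double induction built on an analysis of cuts in definable preorders.

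Each of these characterizations has to prove that certain types are definable. In the theorem above the type is definable by hypothesis, and only the complexity of its definitions is at issue. We bound that complexity directly.

In the o-minimal case, let $D\subseteq M^n$ be the set given by the $\varphi(x;y)$-definition of a type, and let $k=|x|+1$. The $k$-th power of the boundary of $D$ lies in a set of dimension less than $kn$ which does not depend on the type. It follows that the boundary lies in a member of a fixed family of sets of dimension less than $n$. Cell decomposition and induction on $n$ finish the proof, which takes less than a page and also covers $\CODF$. We are not aware of an earlier use of this count. The reduction to cells of lower dimension is standard, and it appears in \cite{AG}, as does the bound on the dimension of a boundary. Rank arguments involving many points at once are used to prove stable embeddedness by A. Pillay \cite{Pi2} and in \cite{CS}.

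For valued fields we shorten a known method. Separated bases go back to W. Baur \cite{Ba}, and are applied to definable types in \cite{Hr,CD,CY}. Transfer from a spherically complete model is used in the same way by W. Johnson \cite{Jo}. For $\Q_p$ itself, And\'ujar Guerrero and Johnson \cite{AGJ} already give a short proof of uniform definability using valued vector spaces. Our addition is to refine the valuation in $\RCVF$ so that the order behaves like a $p$-adic power predicate. One argument then serves all three theories, and it needs no result on types in the value group or the residue field.

Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:pro} recalls why uniform definability gives pro-definability. Ordered structures are treated in Section \ref{sec:ord} and valued fields in Section \ref{sec:val}. Section \ref{sec:end} assembles the theorem and deduces from it that stably embedded pairs form an elementary class.

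\section{Preliminaries and conventions}\label{sec:prelim}

\subsection{Conventions}
Throughout, $T$ is a complete theory with infinite models in a one-sorted language $\cL$. In particular, valued fields are considered in the field sort. Tuples of variables are finite, and ``definable'' allows parameters. As in \cite{vdD}, an o-minimal structure expands a dense linear order without endpoints.

\subsection{Traces and uniform definability}
Let $M\preceq N$ be models of $T$, let $\varphi(x;y)$ be an $\cL$-formula and let $a\in N^{|x|}$. We call
\[
\varphi(a;M)=\{b\in M^{|y|} : N\models\varphi(a;b)\}
\]
a \emph{$\varphi$-trace} on $M$. The type $\tp(a/M)$ is \emph{definable} if $\varphi(a;M)$ is definable in $M$ for every $\varphi$. The theory $T$ has \emph{uniform definability of types} if for each $\varphi$ there is an $\cL$-formula $\psi(y,z)$ such that, whenever $M\models T$ and $\tp(a/M)$ is definable, $\varphi(a;M)=\psi(M,c)$ for some $c\in M^{|z|}$.

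In our proofs $\varphi$ is fixed while $M$, $N$ and $a$ vary. A set obtained from these data has \emph{bounded complexity} if it is defined in $M$, with parameters, by a formula from a finite list that depends only on $T$ and $\varphi$. This property is preserved by a bounded number of first-order operations.

A finite list $\psi_1(y,z_1),\dots,\psi_\ell(y,z_\ell)$ can be replaced by the single formula $\bigvee_i(u_i=u_i'\wedge\psi_i(y,z_i))$, where $u_i,u_i'$ are new parameter variables. So uniform definability says exactly that $\varphi(a;M)$ has bounded complexity when $\tp(a/M)$ is definable. Traces commute with Boolean operations. It is therefore enough to check this for a set of formulas whose Boolean combinations give all formulas modulo $T$.

\section{From uniform definability to pro-definability}\label{sec:pro}

A \emph{pro-definable set} over $M$ is the limit of a small projective system of $M$-definable sets. A subset of a product of sorts cut out by a set of formulas over $M$ is such a limit. A map between two such subsets is a pro-definable morphism if each of its coordinates is an $M$-definable function of finitely many coordinates.

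For an $M$-definable set $X$ and $N\succeq M$, let $\Sd{X}(N)$ be the set of definable types over $N$ that contain the formula $x\in X$. As in \cite{CY}, \emph{definable types are pro-definable} if for all $M$ and $X$ there are a pro-definable set $P_X$ over $M$ and bijections $\Sd{X}(N)\to P_X(N)$, for $N\succeq M$, with two properties. Canonical extension of a type to a larger model corresponds to inclusion, and pushforward along an $M$-definable map corresponds to a pro-definable morphism over $M$.

The next argument is due to Hrushovski and Loeser \cite[Lemma 2.5.1]{HL}.

\begin{proposition}\label{prop:pro}
If $T$ has uniform definability of types, then definable types are pro-definable in $\cL^\eq$, and in every reduct of $\cL^\eq$ in which $T$ eliminates imaginaries.
\end{proposition}

\begin{proof}
For each $\varphi(x;y)$ choose a uniform definition $\psi_\varphi(y,z)$. Let $z$ range over the imaginary sort $Z_\varphi$ of its canonical parameters, so that distinct parameters define distinct sets. A type $p\in\Sd{X}(N)$ then determines, and is determined by, the tuple $c(p)\in\prod_\varphi Z_\varphi(N)$ of parameters of its definitions.

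Let $P_X\subseteq\prod_\varphi Z_\varphi$ be cut out by the conditions
\[
\forall y_1\dots\forall y_r\ \exists x\in X\ \bigwedge_{i=1}^r\bigl(\varphi_i(x;y_i)\leftrightarrow\psi_{\varphi_i}(y_i,c_{\varphi_i})\bigr),
\]
one for each finite list $\varphi_1,\dots,\varphi_r$, repetitions allowed. A tuple $c$ over $N$ assigns a truth value to every formula $\varphi(x;b)$ over $N$. The conditions say that this assignment is finitely satisfiable in $X$, which means that it is a complete type on $X$. Hence $p\mapsto c(p)$ is a bijection onto $P_X(N)$. Canonical extension does not change $c(p)$.

Let $f\colon X\to X'$ be defined over a tuple $e$ from $M$. Given $\theta(x';y)$, write $\theta(f(x);y)$ as $\varphi(x;y,e)$. Then $c_\theta(f_*p)$ is the unique $c'$ such that
\[
\forall y\,\bigl(\psi_\theta(y,c')\leftrightarrow\psi_\varphi(y,e,c_\varphi(p))\bigr),
\]
so it is an $M$-definable function of $c_\varphi(p)$. Finally, in a reduct that eliminates imaginaries, each $Z_\varphi$ may be replaced by a $\emptyset$-definable set of that reduct.
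\end{proof}

\section{Traces in ordered structures}\label{sec:ord}

\subsection{O-minimal theories}
Write $\cl A$ for the closure of $A\subseteq M^n$, and $\bd A=\cl A\cap\cl(M^n\setminus A)$ for its boundary. We use the following basic facts about definable sets in models of an o-minimal theory.

\begin{enumerate}[(O1)]
\item \emph{Cells} \cite[Chapter 3]{vdD}. If $H\subseteq M^n$ has bounded complexity, then $M^n$ is partitioned into a bounded number of cells of bounded complexity, each contained in $H$ or disjoint from it. (Decompose the total space of the family and take fibers. The conclusion is first-order, so it passes from one model to all.) An open cell in $M^n$ projects onto an open cell in $M^{n-1}$, with open intervals as fibers. On a cell that is not open, some coordinate projection $M^n\to M^{n-1}$ is injective.
\item \emph{Dimension} \cite[Chapter 4, \S1]{vdD}. For $A\subseteq M^n$ we have $\dim\cl A=\dim A$ and $\dim\bd A<n$, and $\dim A=n$ if and only if $A$ has nonempty interior. Here $\dim\emptyset=-\infty$. The dimension of a finite union is the maximum of the dimensions. If a definable map from $A$ onto $H$ has all its fibers of dimension $d$, then $\dim A=\dim H+d$. If the fibers have dimension at most $d$, then $\dim H\le\dim A\le\dim H+d$.
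\end{enumerate}

An ordered structure is \emph{definably complete} if every nonempty definable subset of the line that is bounded above has a supremum. In such a structure an interval is not the union of two disjoint nonempty definable open sets. O-minimal structures are definably complete.

\begin{lemma}\label{lem:conn}
Let $M$ be o-minimal, and let $D\subseteq M^n$ be definable in a definably complete expansion of $M$. An open cell $C$ that does not meet $\bd D$ is contained in $D$ or disjoint from $D$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\pi$ forget the last coordinate. The sets $C\cap D$ and $C\setminus D$ are open, so each fiber of $C\to\pi(C)$ lies in one of them. Their projections are therefore disjoint open sets that cover the open cell $\pi(C)$. By induction, applied to $\pi(C\cap D)$, one of them is empty.
\end{proof}

The hypothesis of the next theorem holds whenever $D$ is definable in $M$. The extra generality will be used for $\CODF$.

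\begin{theorem}\label{thm:omin}
Let $T$ be o-minimal and fix $\varphi(x;y)$. If $D$ is a $\varphi$-trace on $M\models T$ and the expansion $(M,D)$ is definably complete, then $D$ has bounded complexity. In particular, $T$ has uniform definability of types.
\end{theorem}

\begin{proof}
We use induction on $n=|y|$, for all formulas at once. The case $n=0$ is trivial. Let $n\ge1$, and put $D=\varphi(a;M)$, $B=\bd D$, $m=|x|$ and $k=m+1$. Call a definable subset of $M^\ell$ \emph{thin} if its dimension is less than $\ell$. For $\ell=0$ this means that it is empty.

\medskip
\emph{Step 1: $B^k$ lies in a thin set that does not depend on $a$.} Let
\[
Y=\bigcup_{s\in M^m}\bigl(\bd\varphi(s;M)\bigr)^k\subseteq M^{kn},\qquad Z=\cl Y.
\]
The formula defining $Z$ depends only on $\varphi$. By (O2),
\[
\dim Z=\dim Y\le m+k(n-1)=kn-1.
\]

Let $b_1,\dots,b_k\in B$, and let $U_i$ be an open box around $b_i$. In each $U_i$ choose one point in $D$ and one point outside $D$. Since $a$ lies in an elementary extension of $M$, there is $s\in M^m$ such that $\varphi(s;M)$ agrees with $D$ on these $2k$ points. By Lemma \ref{lem:conn}, every $U_i$ meets $\bd\varphi(s;M)$. So $U_1\times\dots\times U_k$ meets $Y$. This proves $B^k\subseteq Z$.

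\medskip
\emph{Step 2: $B$ lies in a thin set of bounded complexity.} For $0\le j\le k$ and $b\in(M^n)^j$, let $Z_b\subseteq(M^n)^{k-j}$ be the fiber of $Z$ over $b$. Choose $j$ maximal such that $Z_b$ is thin for some $b\in B^j$, and fix such a $b$. By Step 1, $j=0$ has this property and $j=k$ does not. So $j$ exists and $j<k$. Put
\[
H=\{y\in M^n : Z_{(b,y)}\text{ is not thin}\}.
\]
Maximality of $j$ gives $B\subseteq H$. The set $H$ has bounded complexity, because $j<k$ and ``not thin'' means ``has nonempty interior''. It is thin, because by (O2)
\[
\dim H+(k-j-1)n\le\dim Z_b<(k-j)n.
\]

\medskip
\emph{Step 3: the induction.} Apply (O1) to $H$. It suffices to show that $C\cap D$ has bounded complexity for each cell $C$ of the partition. If $C$ is open, it is disjoint from $H$ and hence from $B$. Then $C\cap D$ is $C$ or $\emptyset$ by Lemma \ref{lem:conn}.

Otherwise write $C=\chi(M,c)$, with $\chi$ from the finite list given by (O1). Choose a coordinate projection $\pi\colon M^n\to M^{n-1}$ that is injective on $C$, and let
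\[
\varphi'(x,z;u)\quad\text{be}\quad\exists y\,\bigl(\chi(y,z)\wedge\pi(y)=u\wedge\varphi(x;y)\bigr).
\]
For $u\in M^{n-1}$, a solution of $\chi(y,c)\wedge\pi(y)=u$ in an elementary extension is unique, so it lies in $M^n$. Hence $\pi(C\cap D)=\varphi'(a,c;M)$. This trace is definable in $(M,D)$, so the induction hypothesis applies to it. There are only finitely many possibilities for $\varphi'$. Thus $\pi(C\cap D)$ has bounded complexity, and so does $C\cap D=C\cap\pi^{-1}(\pi(C\cap D))$.
\end{proof}

\subsection{Closed ordered differential fields}
We use two facts from M. Singer \cite{Si}. First, models of $\CODF$ are real closed, and $\CODF$ eliminates quantifiers in the language of ordered differential rings. Second, in a model $M$ the jets $J_r(t)=(t,\delta t,\dots,\delta^rt)$, for $t\in M$, are dense in $M^{r+1}$. This is Singer's axiom for the equation $\delta^{r+1}t=0$ together with the inequalities describing an open box. The following consequence is well known.

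\begin{lemma}\label{lem:codf}
Every model $M$ of $\CODF$ is definably complete.
\end{lemma}

\begin{proof}
It is enough to find a supremum for a nonempty proper definable initial segment $I$. Write $I=\{t:J_r(t)\in S\}$ with $S\subseteq M^{r+1}$ semialgebraic. Let $U$ be the projection of the interior of $S$ to the first coordinate, and let $c\in M$.

If $c<u$ for some $u\in U$, then by density $S$ contains a jet $J_r(t)$ with $t>c$, and $t\in I$. Conversely, suppose $c<t$ for some $t\in I$. Then $S$ contains every jet in $(c,t)\times M^r$, so it is dense in that set and has interior there by (O2). Hence $U$ meets $(c,t)$. Thus $I$ has the same upper bounds as the semialgebraic set $U$, and so it has a supremum.
\end{proof}

\begin{corollary}\label{cor:codf}
$\CODF$ has uniform definability of types.
\end{corollary}

\begin{proof}
A formula $\varphi(x;y)$ is equivalent to $\theta(J_rx;J_ry)$, where $\theta$ is a formula of ordered rings and $J_r$ is applied to each coordinate. Suppose $\tp(a/M)$ is definable. Then $E=\theta(J_ra;M)$ is definable in the differential field $M$, and it is a $\theta$-trace on the underlying real closed field. By Lemma \ref{lem:codf} and Theorem \ref{thm:omin}, it has bounded complexity. So does $\varphi(a;M)=J_r^{-1}(E)$.
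\end{proof}

\subsection{Presburger arithmetic}
Here quantifier elimination already separates $x$ from $y$.

\begin{proposition}\label{prop:pres}
Presburger arithmetic has uniform definability of types.
\end{proposition}

\begin{proof}
It suffices to treat the formulas $s(x)\le t(y)$ and $s(x)\equiv t(y)\pmod r$, where $s$ and $t$ are affine functions with integer coefficients. The trace is $t^{-1}(A)$, where $A$ is $\{c\in M:s(a)\le c\}$ or a congruence class modulo $r$. If $\tp(a/M)$ is definable, the first set is a definable final segment. It is then $\emptyset$, $M$ or some $[c,+\infty)$, because this is true in $\Z$.
\end{proof}

\section{Traces in valued fields}\label{sec:val}

In this section $T$ is a completion of $\ACVF$, or $\RCVF$, or $\PCF_d$. For a model $(K,v)$, let $\cO$ be the valuation ring, $\fm$ its maximal ideal and $\res$ the residue map. Let $P_r(t)$ be the formula $\exists u\,(u^r=t)$.

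We use quantifier elimination for these theories, proved in \cite{Ro}, \cite{ChD} and \cite[Theorem 5.6]{PR} respectively. In the last case the language has finitely many extra constants. It says that every formula is equivalent to a Boolean combination of formulas
\begin{equation}\label{eq:atoms}\tag{E1}
v(f(x,y))\le v(g(x,y))\qquad\text{and}\qquad P_r(f(x,y)),
\end{equation}
where $f$ and $g$ are polynomials whose coefficients are closed terms. The second kind is not needed in $\ACVF$. Note that $f=0$ is equivalent to $v(0)\le v(f)$, and that in $\RCVF$ the inequality $f\ge0$ is equivalent to $P_2(f)$.

\subsection{Definable sets in one variable}

\begin{lemma}\label{lem:transfer}
Let $K\models T$.
\begin{enumerate}[(i)]
\item A definable $\cO$-submodule of $K$ is $K$, $c\cO$ or $c\fm$, for some $c\in K$.
\item A nonempty definable family of cosets of $\cO$-submodules of $K$ that is totally ordered by inclusion has a common point.
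\item If $T=\RCVF$ and $A\subseteq\cO$ is nonempty and definable, then $\res(A)$ has a supremum in the residue field whenever it is bounded above.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement is a first-order scheme, so it suffices to check one model of $T$. Choose a spherically complete model with value group $\Z$ or $\R$. For $\PCF_d$ take the given finite extension of $\Q_p$, and for $\RCVF$ the Hahn field $\R((t^\R))$. For $\ACVF$ take a maximal immediate extension of a model with value group $\R$. This extension is spherically complete \cite{Ka}, and it is algebraically closed because its algebraic closure is an immediate extension.

In these models the statements hold without any definability assumption. Indeed, (i) follows from the form of the final segments of $\Z$ and $\R$. The cosets in (ii) are then points, balls or $K$, so (ii) is spherical completeness. In (iii) the residue field is $\R$.
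\end{proof}

\subsection{Separated bases}
Let $K\preceq L$ be models of $T$, let $a$ be a tuple from $L$ with $\tp(a/K)$ definable, and put $F=K(a)$. Every formula with parameters in $F$ then has a definable trace on $K$. The letter $\cO$ still denotes the valuation ring of $K$.

We define a valuation $w$ on $L$. In $\ACVF$ and $\PCF_d$ put $w=v$. In $\RCVF$ let $w$ be the valuation whose ring is the convex hull of $\cO$ in $L$. In all cases the ring of $w$ contains $\cO$ and is contained in the ring of $v$ on $L$, so
\begin{equation}\label{eq:refine}\tag{E2}
w(b)\le w(b')\ \Longrightarrow\ v(b)\le v(b')\qquad(b,b'\in L).
\end{equation}
Moreover,
\begin{equation}\label{eq:wdef}\tag{E3}
\{y\in K^n: w(f(y))\le w(g(y))\}\text{ is definable in $K$ for all }f,g\in F[y].
\end{equation}
This is clear when $w=v$. In $\RCVF$ the condition says that $|g(y)|\le d\,|f(y)|$ for some $d\in\cO$, and this inequality has a definable trace in the variables $(y,d)$.

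A tuple $e=(e_1,\dots,e_s)$ of nonzero elements of $F$ is \emph{separated} if, writing $c\cdot e=\sum_ic_ie_i$, we have
\[
w(c\cdot e)=\min_i w(c_ie_i)\qquad\text{for all }c\in K^s.
\]
Such a tuple is linearly independent over $K$. By \eqref{eq:refine}, it satisfies the same identity for $v$.

\begin{lemma}\label{lem:basis}
Every finite-dimensional $K$-subspace of $F$ has a separated basis.
\end{lemma}

\begin{proof}
Let $e=(e_1,\dots,e_s)$ be separated with span $W$, and let $b\in F\setminus W$. It suffices to extend $e$ to a separated basis of $W+Kb$. For $c\in K^s$ put $\gamma(c)=w(b-c\cdot e)$. By the ultrametric inequality and separatedness,
\[
\{c'\in K^s:\gamma(c')\ge\gamma(c)\}=\prod_{i=1}^s\bigl(c_i+\{t\in K:w(te_i)\ge\gamma(c)\}\bigr).
\]
As $c$ varies, the sets on the left form a chain, which is a definable family by \eqref{eq:wdef}. So for each $i$ the $i$-th factors form a definable chain of cosets of $\cO$-submodules. By Lemma \ref{lem:transfer}(ii) they have a common point $c_i^*$. Then $\gamma$ attains its maximum at $c^*=(c_1^*,\dots,c_s^*)$.

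Put $e_{s+1}=b-c^*\cdot e$. For $u\in W$, maximality gives $w(e_{s+1}+u)\le w(e_{s+1})$. With the ultrametric inequality this yields $w(e_{s+1}+u)=\min(w(e_{s+1}),w(u))$. Multiplying by scalars, we see that $(e_1,\dots,e_{s+1})$ is separated.
\end{proof}

\begin{lemma}\label{lem:dominant}
Let $T$ be $\RCVF$ or $\PCF_d$. Let $e$ be separated, let $c\in K^s$, and let $i$ be an index for which $w(c_ie_i)$ is least. Then $L\models P_r(c\cdot e)\leftrightarrow P_r(c_ie_i)$ for all $r\ge1$.
\end{lemma}

\begin{proof}
We first claim that for every $h\in F$ with $w(h)=0$ there is $h_0\in K$ with $w(h-h_0)>0$. In $\PCF_d$ this holds because $K$ and $L$ have the same finite residue field. In $\RCVF$ the element $|h|$ is bounded by an element of $\cO$. So Lemma \ref{lem:transfer}(iii) gives $h_0\in\cO$ with
\[
\res(h_0)=\sup\{\res(t):t\in\cO,\ t<h\}.
\]
If $d\in\cO$ and $d\ge1$, then $1/d$ has positive residue, so $h_0-1/d<h\le h_0+1/d$. Hence either $h=h_0$ or $1/|h-h_0|$ exceeds every element of $\cO$. This proves the claim.

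We may assume $c\ne0$, so that $c_i\neq0$. For $j\ne i$ with $c_j\ne0$, put $h_j=c_je_j/(c_ie_i)$. Then $w(h_j)\ge0$. Moreover $w(h_j)\notin w(K^\times)$. Otherwise the claim, applied after rescaling, gives $d\in K$ with $w(c_je_j-dc_ie_i)>w(c_je_j)$, contrary to separatedness.

We have $c\cdot e=c_ie_i(1+\varepsilon)$ with $\varepsilon=\sum_jh_j$. It remains to show that $1+\varepsilon$ is a nonzero $r$-th power in $L$. In $\RCVF$ we have $w(\varepsilon)>0$, so $|\varepsilon|<1$ and $1+\varepsilon$ is positive. In $\PCF_d$ the interval $[0,2v(r)]$ of $v(L^\times)$ is finite, so it lies in $v(K^\times)$. Hence $v(\varepsilon)>2v(r)$, and Hensel's lemma applies to $X^r-(1+\varepsilon)$ at $X=1$.
\end{proof}

\subsection{Reduction to one variable}

\begin{theorem}\label{thm:val}
The completions of $\ACVF$ and the theories $\RCVF$ and $\PCF_d$ have uniform definability of types.
\end{theorem}

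\begin{proof}
Fix one of the formulas \eqref{eq:atoms}, with $g=0$ for the second kind, and let $K$, $L$, $a$ be as above. By Lemma \ref{lem:basis}, the $K$-span of the coefficients of $f(a,y)$ and $g(a,y)$ has a separated basis $e_1,\dots,e_s$. Write
\[
f(a,y)=\sum_if_i(y)e_i,\qquad g(a,y)=\sum_ig_i(y)e_i,\qquad f_i,g_i\in K[y].
\]
The number $s$ and the degrees of the $f_i$ and $g_i$ are bounded in terms of $f$ and $g$. If $s=0$, the trace is all of $K^{|y|}$. Otherwise, for $y\in K^{|y|}$, separatedness and Lemma \ref{lem:dominant} give respectively
\begin{align*}
v(f(a,y))\le v(g(a,y))&\iff\bigvee_i\bigwedge_j\ v(f_i(y)e_i)\le v(g_j(y)e_j),\\
P_r(f(a,y))&\iff\bigvee_i\Bigl(P_r(f_i(y)e_i)\wedge\bigwedge_j\ w(f_i(y)e_i)\le w(f_j(y)e_j)\Bigr).
\end{align*}
So it suffices to bound the complexity of two kinds of conditions on $t,t'\in K$.

The first is $\nu(te_i)\le\nu(t'e_j)$, where $\nu$ is $v$ or $w$. It says that $t'\in tI$, where $I=\{u\in K:\nu(e_i)\le\nu(ue_j)\}$. The set $I$ is a definable $\cO$-submodule of $K$, so it is $K$, $c\cO$ or $c\fm$ by Lemma \ref{lem:transfer}(i).

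The second is $P_r(te_i)$. If some $c\in K^\times$ satisfies it, it is equivalent to $P_r(t/c)$, which has the same meaning in $K$ and in $L$. If not, it is equivalent to $t=0$.
\end{proof}

\section{The main theorem and stably embedded pairs}\label{sec:end}

\begin{theorem}\label{thm:main}
Let $T$ be a complete o-minimal theory, Presburger arithmetic, $\PCF_d$, $\RCVF$, a completion of $\ACVF$, or $\CODF$. Then $T$ has uniform definability of types. For every $M\models T$ and every $M$-definable set $X$, the space $\Sd{X}(M)$ is pro-definable in $\cL^\eq$, and in every reduct of $\cL^\eq$ in which $T$ eliminates imaginaries.
\end{theorem}

\begin{proof}
The first assertion combines Theorem \ref{thm:omin}, Corollary \ref{cor:codf}, Proposition \ref{prop:pres} and Theorem \ref{thm:val}. The second follows by Proposition \ref{prop:pro}.
\end{proof}

A pair of models $M\preceq N$ is \emph{stably embedded} if every tuple from $N$ has a definable type over $M$. The result on such pairs from which \cite{CY} derives the theorem is now a consequence of it.

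\begin{corollary}
For $T$ as in Theorem \ref{thm:main}, the stably embedded pairs of models form an elementary class in the language with a predicate $P$ for the smaller model.
\end{corollary}

\begin{proof}
Take the axioms for elementary pairs. For each $\varphi$, with uniform definition $\psi_\varphi$, add the axiom $\forall x\,\exists z\in P\,\forall y\in P\,(\varphi(x;y)\leftrightarrow\psi_\varphi(y,z))$.
\end{proof}

\begin{remark}
Every expansion of $(\R,<)$ is definably complete. So Theorem \ref{thm:omin} also reproves that all types over an o-minimal structure on the real line are uniformly definable \cite{MS,Pi1}. We have not reproved the Marker--Steinhorn theorem over arbitrary models, nor the algebraic characterizations of stably embedded pairs of valued fields. The main theorem needs neither.
\end{remark}

\end{document}
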